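\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\I}{\mathbb I}
\newcommand{\D}{\mathcal D}
\newcommand{\cP}{\mathcal P}

\title{A three-functor formalism for measure groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Henriques and Wasserman constructed a unitary three-functor formalism for measure spaces, and suggested that measure groupoids carry a similar structure. We construct it and determine its limits. Unitary representations can be pushed forward along every morphism of measure groupoids, with coherent projection and base change formulas. Pushforwards compose up to an explicit cut-off, which disappears for proper morphisms. This gives a three-functor formalism on all measure groupoids, whose pushforward is unique and whose class of exceptional morphisms cannot be enlarged. It is unitary on proper groupoids, and no extension in which atlases are exceptional is unitary on any other groupoid. At the price of changing the coefficient categories, all morphisms can be made exceptional.
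\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Unitary representations of measure groupoids can be tensored, and they can be pulled back along homomorphisms. A \emph{three-functor formalism} adds a pushforward, tied to these two operations by a projection formula and a base change formula. Henriques and Wasserman \cite{HW} built such a formalism for commutative von Neumann algebras, and hence for measure spaces, which are the measure groupoids whose only arrows are identities. Their formalism takes values in $\mathrm W^*$-categories and is \emph{unitary}; in particular, pushforward and pullback are adjoint in the sense of \cite{HNP}. In \cite[\S1.4]{HW} they suggest that measure groupoids should carry a structure of the same kind, probably with some differences. We construct that structure here, and determine what the differences must be.

\subsection{Induced representations -- earlier work}
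For closed subgroups of locally compact groups, the pushforward is Mackey's induction \cite{Ma52}. The range of a homomorphism of measure groupoids, induction from virtual subgroups, and the passage from almost everywhere identities to strict ones are due to Mackey and Ramsay \cite{Ma66,Ra71,Ra80}, and Section~\ref{sec:gpd} follows their methods. Induction in stages for closed subgroupoids of locally compact groupoids is proved in \cite{IW}, weak pullbacks of topological groupoids with Haar systems and quasi-invariant measures are constructed in \cite{CG}, and push--pull along spans of finite groupoids is treated in \cite{Mo}. Proper homomorphisms and square-integrable representations go back to Connes \cite{Co}; we use the definition of proper groupoid from \cite{ADR}. The square-root calculus for conditional expectations in \cite[\S3.3]{HW} is the model for our formulas.

\subsection{Three-functor formalism for measure groupoids}
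As in \cite[\S5]{HW}, groupoids are standard and representations are separable. We do not treat a groupoid version of the non-separable algebras allowed in \cite{HW}.

Let $\Rep(G)$ be the category of unitary representations of a measure groupoid $G$. For $M\in\Rep(G)$, let $L^2(G,M)$ be the Hilbert space of expressions $\xi\sqrt\sigma$, where $\xi$ is an invariant section of $M$ and $\sigma$ is a finite measure on the $\sigma$-algebra of \emph{invariant} sets. A morphism $f\colon G\to H$ has a fibre $G/y$ over each object $y$ of $H$, which is again a measure groupoid. We write $f^\star$ for pullback and define
\[
(f_\star M)_y=L^2(G/y,M).
\]
For the inclusion of a closed subgroup $A\subset K$ this is induction, and for $K\to *$ it is the functor of invariants. These functors do not always compose: $(\operatorname{Ind}_A^K M)^K$ is zero unless $K/A$ has a finite invariant measure. In general we obtain an isometry $g_\star f_\star\to(gf)_\star$. A formalism whose compositors are only isometries will be called \emph{lax}.

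A measure groupoid is \emph{proper} if, off a null set, it has a left invariant Borel system of probability measures. Examples are measure spaces, compact groups and their action groupoids. A morphism is \emph{proper} if almost all its fibres are proper.

\begin{theorem}\label{thm:main}
The functors $f^\star$, $f_\star$, $\otimes$ form a lax bi-involutive three-functor formalism on measure groupoids, in which every morphism is exceptional. On measure spaces it is the formalism of \cite{HW}. Moreover:
\begin{enumerate}
\item[(a)] For morphisms $G\xrightarrow{f}H\xrightarrow{g}K$ there is an invariant Borel set $S_{g,f}$ of objects of $G$ such that the compositor is a unitary
\[
g_\star f_\star M\cong (gf)_\star(1_{S_{g,f}}M)\qquad\text{for all }M\in\Rep(G).
\]
\item[(b)] The compositor $g_\star f_\star\to(gf)_\star$ is unitary for every $f$ if and only if $g$ is proper. Taking the proper morphisms as the exceptional ones gives a bi-involutive three-functor formalism on all measure groupoids.
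\item[(c)] Its restriction to proper groupoids is a unitary three-functor formalism in which every morphism is exceptional.
\end{enumerate}
\end{theorem}

\subsection{Limits of the formalism}
By an \emph{extension} of the formalism of \cite{HW} we mean a $\mathrm W^*$-valued three-functor formalism on a class of measure groupoids which agrees with it on measure spaces, and in which morphisms out of measure spaces are exceptional (Definition~\ref{def:ext}). The last condition allows pushforward along an atlas $G_0\to G$, which is how the regular representation arises. The categories attached to groupoids by an extension may be arbitrary. The next result shows that parts (b) and (c) above are optimal.

\begin{theorem}\label{thm:opt}
Let $(\D,f^*,f_!,\otimes)$ be an extension.
\begin{enumerate}
\item[(a)] If pullback along every atlas is faithful, then every exceptional morphism is proper.
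\item[(b)] If the extension is unitary, then every groupoid on which it is defined is proper.
\item[(c)] If $(\D,f^*,\otimes)=(\Rep,f^\star,\otimes)$, then there is a unique system of unitaries $f_!\cong f_\star$ which is the identity on maps of measure spaces and respects $2$-cells, compositors, projection and base change.
\end{enumerate}
\end{theorem}

Thus the literal analogue of the theorem of \cite{HW}, a unitary formalism on all measure groupoids with all morphisms exceptional, does not exist. It does exist once unitarity is dropped, so the hypotheses in (a) and (b) are needed.

\begin{theorem}\label{thm:all}
There is a bi-involutive extension to all measure groupoids in which every morphism is exceptional. On proper groupoids it is equivalent to the formalism of Theorem~\ref{thm:main}.
\end{theorem}

\subsection{Outline}
Section~\ref{sec:3ff} fixes the definitions, and Section~\ref{sec:gpd} collects the measure theory. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorems~\ref{thm:opt} and~\ref{thm:all} in Section~\ref{sec:opt}. In Section~\ref{sec:app} we recover Fell absorption and characterise the morphisms whose pullback preserves square-integrability.

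\section{Three-functor formalisms}\label{sec:3ff}

\subsection{The definition}
We use \cite[Def.~2.3]{HW}. A three-functor formalism has symmetric monoidal categories $(\D_X,\otimes,\I)$, a pseudofunctor of symmetric monoidal pullbacks $f^*$, and a pseudofunctor of pushforwards $f_!$ along exceptional morphisms, with compositors $c_{g,f}\colon g_!f_!\to(gf)_!$. It has projection isomorphisms $f_!M\otimes N\cong f_!(M\otimes f^*N)$, and a base change isomorphism $f^*g_!\cong\bar g_!\bar f^*$ for every distinguished square
\begin{equation}\label{eq:square}
\begin{tikzcd}
W\arrow[r,"\bar f"]\arrow[d,"\bar g"']&Y\arrow[d,"g"]\\
X\arrow[r,"f"]&Z
\end{tikzcd}
\end{equation}
with exceptional vertical arrows. There are ten coherence conditions, which we number as in \cite{HW}. Projection is compatible with 1) identity maps, 2) compositors, 3) the unit object and 4) tensor products. Base change is compatible with 5), 6) identity maps, 7) horizontal gluing and 8) vertical gluing. Condition 9) says that base change carries the projection isomorphism of $g$ to that of $\bar g$. Condition 10) says that the two maps
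\[
f_!M\otimes g_!N\longrightarrow (f\bar g)_!(\bar g^*M\otimes\bar f^*N),
\]
each composed of projection, base change, projection and a compositor, agree.

Groupoids form a $2$-category, so the pseudofunctors also act on $2$-cells, and \eqref{eq:square} commutes up to a specified $2$-cell $\theta\colon g\bar f\Rightarrow f\bar g$. This $2$-cell replaces the equality $g\bar f=f\bar g$ in 9) and 10). We require projection and base change to be natural when morphisms are replaced by isomorphic ones and $\theta$ is modified accordingly.

\subsection{Variants}
All our formalisms take values in $\mathrm W^*$-categories, with normal dagger functors and unitary structure isomorphisms. The one exception is that in a \emph{lax} formalism the compositors $c_{g,f}$ need only be isometries. The ten conditions do not involve their inverses.

A formalism is \emph{bi-involutive} if each $\D_X$ has an involutive duality which commutes coherently with the three functors and the structure maps \cite[Defs.~2.6, 2.7]{HW}. For objects of a $\mathrm W^*$-category put
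\[
\langle M,N\rangle=p_N\,L^2(\End(M\oplus N))\,p_M,
\]
where $L^2$ is the standard form and $p_M,p_N$ are the projections onto the summands. This space vanishes if and only if $\Hom(M,N)=0$. Functors $\Phi,\Psi$ are \emph{adjoint} if there is a natural unitary $\langle\Phi M,N\rangle\cong\langle M,\Psi N\rangle$ \cite{HNP}. A bi-involutive formalism is \emph{unitary} if $f_!$ is adjoint to $f^*$, and tensoring with an object is adjoint to tensoring with its dual.

\begin{definition}\label{def:ext}
Let $\mathcal C$ be a full sub-$2$-category of measure groupoids which contains the measure spaces and is closed under the fibre products of \S\ref{sec:fp}. An \emph{extension} is a three-functor formalism on $\mathcal C$, with the distinguished squares of \S\ref{sec:fp}, such that:
\begin{itemize}
\item exceptional morphisms are stable under base change, and include all morphisms whose source is a measure space;
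\item its restriction to measure spaces is identified with the formalism of \cite{HW} on separable Hilbert bundles.
\end{itemize}
\end{definition}

\section{Measure groupoids and their representations}\label{sec:gpd}

All Borel spaces are standard. We use the following standard facts; see \cite[Ch.~1]{Ka} and \cite[Part II]{Di}. Finite measures disintegrate along Borel maps. For two Borel families of finite measures, Radon--Nikodym derivatives can be chosen jointly Borel, and the set of parameters at which the measures are equivalent is Borel. If $(\mu_\tau)$ is a Borel family of finite measures on the fibres of $X\to T$ and $M$ is a Borel field of Hilbert spaces on $X$, then the spaces $L^2(X_\tau,\mu_\tau;M)$ form a Borel field, whose Borel sections are those represented by Borel sections of $M$. The kernel projections of a bounded Borel field of operators form a Borel field.

\subsection{Measure groupoids}
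Let $G$ be a Borel groupoid with objects $G_0$, arrows $G_1$, source $s$ and target $t$. Put $G^x=t^{-1}(x)$. A set of objects is \emph{invariant} if it is a union of isomorphism classes; invariant sets are always taken to be Borel. A \emph{quasi-Haar system} is a Borel family of probability measures $\lambda^x$ on $G^x$ such that $\gamma\lambda^{s\gamma}$ is equivalent to $\lambda^{t\gamma}$ for every arrow $\gamma$. We write $\lambda_x$ for the image of $\lambda^x$ under inversion, so that $\lambda_{t\gamma}\gamma\sim\lambda_{s\gamma}$.

\begin{definition}
A \emph{measure groupoid} is a Borel groupoid $G$ admitting a quasi-Haar system, together with a finite measure $\mu_G$ on $G_0$, of which we retain only the invariant null sets. A \emph{morphism} is a Borel functor under which invariant null sets have null preimages. A \emph{$2$-cell} is a Borel natural isomorphism. Morphisms and $2$-cells need only be defined on an invariant conull set, and are identified if they agree on one.
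\end{definition}

After removing a null set of objects, every measure groupoid in Mackey's sense is of this form \cite[\S2]{Ha}. We discard invariant null sets without comment. For objects of a measure groupoid, `almost all' means `outside an invariant null set'.

Fix $\lambda$. For a finite measure $\sigma$ on $G_0$ and a Borel set $B\subset G_0$, put
\[
\sigma\lambda=\int\lambda^x\,d\sigma(x),\qquad \tilde\sigma=s_*(\sigma\lambda),\qquad B^\sharp=\{x:\lambda^x(s^{-1}B)>0\}.
\]
The set $B^\sharp$ is invariant, the measures $\sigma$ and $\tilde\sigma$ agree on invariant sets, and
\begin{equation}\label{eq:smooth}
\tilde\sigma(B)=0\iff\sigma(B^\sharp)=0.
\end{equation}
Let $\nu_\sigma$ be the image of $\int\lambda^x\otimes\lambda^x\,d\sigma(x)$ under $(\gamma,\gamma')\mapsto\gamma^{-1}\gamma'$. It is invariant under inversion, has image $\tilde\sigma$ under both $s$ and $t$, and is equivalent to $\tilde\sigma\lambda$.

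Take $\sigma=\mu_G$. Replace $\mu_G$ by $\tilde\sigma$, and multiply $\tilde\sigma$-almost every $\lambda^x$ by the positive function $d\nu_\sigma/d(\tilde\sigma\lambda)$. This gives a pair $(\mu,\lambda)$, defining the same measure groupoid, for which $\mu\lambda$ is invariant under inversion. We call such a pair a \emph{presentation}; it satisfies $\tilde\mu=\mu$. The inclusion $a\colon(G_0,\mu)\to G$ of the measure space of objects is then called an \emph{atlas}. If an isomorphism-invariant property holds on a $\mu$-conull Borel set $B$, it holds on the invariant conull set $B^\sharp$.

\subsection{Representations and half-densities}
A \emph{representation} of $G$ is a Borel field $M$ of separable Hilbert spaces on $G_0$ with a Borel action of $G$ by unitaries. Morphisms are bounded equivariant Borel fields of operators, modulo invariant null sets. All sections are taken to be Borel. A section $\xi$ is \emph{invariant} if $\gamma\xi(s\gamma)=\xi(t\gamma)$ for all $\gamma$.

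\begin{lemma}\label{lem:strict}
For a section $\xi$, let $\xi^\flat(x)$ be the essential value of $\gamma\mapsto\gamma\xi(s\gamma)$ on $(G^x,\lambda^x)$ if this function is essentially constant, and $0$ otherwise. Then $\xi^\flat$ is an invariant section. If $\gamma\xi(s\gamma)=\xi(t\gamma)$ holds $\sigma\lambda$-a.e., then $\xi^\flat=\xi$ holds $\sigma$-a.e. The same is true for bounded fields of operators.
\end{lemma}

\begin{proof}
Essential constancy is the vanishing of a double integral, and the essential value is an integral, so $\xi^\flat$ is Borel. It is invariant because $\gamma\lambda^{s\gamma}\sim\lambda^{t\gamma}$. The almost everywhere equality is Fubini's theorem. For operators, test against a fundamental sequence of sections.
\end{proof}

For a presentation $(\mu,\lambda)$, the lemma identifies $\End(M)$ with the von Neumann algebra of almost everywhere equivariant decomposable operators on $L^2(G_0,\mu;M)$. Hence $\Rep(G)$ is a $\mathrm W^*$-category, and pullback along an atlas is faithful.

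A \emph{density} on $G$ is a finite measure on $G_0$ which vanishes on invariant null sets. We write $[\sigma:\sigma']$ for the Radon--Nikodym derivative of the restrictions of two densities to the $\sigma$-algebra of invariant sets.

\begin{definition}
The space $L^2(G,M)$ consists of the symbols $\xi\sqrt\sigma$, where $\sigma$ is a density and $\xi$ is an invariant section with $\int\|\xi\|^2d\sigma<\infty$. Two symbols are identified if they have the same image under
\[
\xi\sqrt\sigma\longmapsto[\sigma:\mu_G]^{1/2}\,\xi\in L^2(G_0,\mu_G;M).
\]
\end{definition}

The image is the subspace represented by invariant sections. It is closed, since the convergence set of a sequence of invariant sections is invariant. By the chain rule, the resulting Hilbert space structure does not depend on $\mu_G$.

An equivalence $q\colon G'\to G$ induces bijections on invariant sets and on invariant sections, modulo null sets. Write $q^\star\sigma$ for the image of $\sigma$ under a quasi-inverse. We get a unitary
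\begin{equation}\label{eq:equiv}
q^\star\colon L^2(G,M)\to L^2(G',q^\star M),\qquad \xi\sqrt\sigma\mapsto (q^\star\xi)\sqrt{q^\star\sigma},
\end{equation}
compatible with composition and with $2$-cells.

\begin{lemma}\label{lem:family}
Let $F$ be a Borel groupoid with a quasi-Haar system, $F\to T$ a Borel functor to a Borel space, and $(\mu_\tau)$ a Borel family of finite measures on the objects of the fibres $F_\tau$. Let $M$ be a representation of $F$. Then the spaces $L^2(F_\tau,M)$ form a Borel field over $T$. Its Borel sections are the sections $\tau\mapsto\xi\sqrt{\sigma_\tau}$, with $\xi$ an invariant section over $F$ and $(\sigma_\tau)$ a Borel family of densities. The functions $[\sigma_\tau:\mu_\tau]$ are represented by a single invariant Borel function on $F_0$, so one can always take $\sigma_\tau=\mu_\tau$. The construction commutes with pullback along Borel maps $T'\to T$.
\end{lemma}

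\begin{proof}
The operators
\[
L^2(\tilde\mu_\tau;M)\to L^2(\nu_{\mu_\tau};t^\star M),\qquad \xi\mapsto\big(\gamma\mapsto\gamma\xi(s\gamma)-\xi(t\gamma)\big),
\]
have norm at most $2$ and form a Borel field. So their kernels form a Borel field, compatibly with pullback. By Lemma~\ref{lem:strict}, applied to $F$, these kernels are the spaces $L^2(F_\tau,M)$, and their Borel sections are represented by invariant sections over $F$.

By \eqref{eq:smooth} we have $\tilde\sigma_\tau\ll\tilde\mu_\tau$. Let $k$ be a jointly Borel derivative. For $M=\I$, the kernel projections are the conditional expectations onto the invariant $\sigma$-algebras. Applying them to $\min(k,n)$ and letting $n\to\infty$ gives a Borel representative of $[\sigma_\tau:\mu_\tau]$.
\end{proof}

\subsection{The fibres of a morphism}
Let $f\colon G\to H$ be a morphism and $y\in H_0$. The \emph{fibre} $G/y$ has objects $(x,h)$ with $h\colon f(x)\to y$. Each $\gamma\colon x\to x'$ gives an arrow $(x,h)\to(x',hf(\gamma)^{-1})$. The union $F=\bigsqcup_yG/y$ is a Borel groupoid and inherits a quasi-Haar system from $G$. Let $\pi\colon F\to G$ be the projection. We suppress $\pi^\star$ when pulling back representations and sections. An arrow $k\colon y\to y'$ gives an isomorphism $G/y\to G/y'$ over $G$, namely $(x,h)\mapsto(x,kh)$.

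A \emph{disintegration} of $f$ is a Borel family of measures $\mu_y$ of bounded mass on the objects of the fibres, such that:
\begin{enumerate}
\item[(D1)] every arrow $k\colon y\to y'$ matches the invariant null sets of $\mu_y$ and $\mu_{y'}$;
\item[(D2)] an invariant set $A\subset G_0$ is null if and only if $\mu_y(\pi^{-1}A)=0$ for almost all $y$.
\end{enumerate}

\begin{proposition}\label{prop:dis}
Every morphism has a disintegration. Any two disintegrations define the same measure groupoid $G/y$ for almost all $y$.
\end{proposition}

\begin{proof}
Choose a presentation $(\mu_H,\lambda)$ of $H$, and put $\omega=\int\delta_x\otimes\lambda_{f(x)}\,d\mu_G(x)$ on $F_0$. Its image in $H_0$ is $\widetilde{f_*\mu_G}$, which is absolutely continuous with respect to $\mu_H$ by \eqref{eq:smooth}. So $\omega=\int\omega_y\,d\mu_H(y)$, with $\omega_y$ a finite measure on the objects of $G/y$. Define
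\[
\mu_y=\int\frac{k\,\omega_{sk}}{1+\|\omega_{sk}\|}\,d\lambda^y(k).
\]
Quasi-invariance of $\lambda$ gives (D1). Since $\pi^{-1}A$ is stable under arrows of $H$ and $\tilde\mu_H=\mu_H$, the integral $\int\mu_y(\pi^{-1}A)\,d\mu_H(y)$ vanishes exactly when $\omega(\pi^{-1}A)=\mu_G(A)$ does. This is (D2).

Now let $(\mu_y)$ be any disintegration and let $B\subset F_0$ be invariant. The set
\[
B'=\big\{x:\lambda_{f(x)}\{h:(x,h)\in B\}>0\big\}\subset G_0
\]
is invariant. By (D1) and the symmetry of $\mu_H\lambda$, the integral $\int\mu_y(B)\,d\mu_H(y)$ vanishes if and only if
\[
\iint\lambda_y\{k:(x,kh)\in B\}\,d\mu_y(x,h)\,d\mu_H(y)=0.
\]
The integrand is positive exactly when $x\in B'$, because $\lambda_yh\sim\lambda_{f(x)}$. By (D2), the integral therefore vanishes if and only if $B'$ is null. This condition does not involve the disintegration.

So for a second disintegration $(\mu'_y)$, formula \eqref{eq:smooth} in $F$ gives $\int\tilde\mu_y\,d\mu_H\sim\int\tilde\mu'_y\,d\mu_H$. Hence $\tilde\mu_y\sim\tilde\mu'_y$ for $\mu_H$-almost every $y$. This says that $\mu_y$ and $\mu'_y$ have the same invariant null sets, which is an invariant condition on $y$ by (D1).
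\end{proof}

For example, the fibres of an atlas are the measure spaces $(G^x,\lambda^x)$.

\begin{lemma}\label{lem:descent}
Let $M\in\Rep(G)$, and let $u$ be an invariant section of $M$ over $F$. Suppose that for each $k\colon y\to y'$ we have $u(x,kh)=u(x,h)$ for $\mu_y$-almost all $(x,h)$. Let $\check u(x)$ be the essential value of $h\mapsto u(x,h)$ with respect to $\lambda_{f(x)}$ if there is one, and $0$ otherwise. Then $\check u$ is an invariant section over $G$, and $u=\check u\circ\pi$ holds $\mu_y$-a.e.\ for every $y$.
\end{lemma}

\begin{proof}
The section $\check u$ is Borel and invariant as in Lemma~\ref{lem:strict}. By Fubini's theorem, for $\mu_y$-almost all $(x,h)$ we have $u(x,kh)=u(x,h)$ for $\lambda_y$-almost all $k$. As $\lambda_yh\sim\lambda_{f(x)}$, this gives $\check u(x)=u(x,h)$.
\end{proof}

Given $G\xrightarrow{f}H\xrightarrow{g}K$ and $z\in K_0$, there is an induced functor $f_z\colon G/z\to H/z$. Its fibre over $(y,k)$ is $G/y$, which maps to $G/z$ by $j_{y,k}(x,h)=(x,kg(h))$.

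\begin{lemma}\label{lem:trans}
Let $\mu^f$ and $\mu^g$ be disintegrations of $f$ and $g$. Then the measures $\int (j_{y,k})_*\mu^f_y\,d\mu^g_z(y,k)$ form a disintegration of $gf$. With this choice, $(y,k)\mapsto\mu^f_y$ is a disintegration of $f_z$ for every $z$.
\end{lemma}

\begin{proof}
An invariant set $A$ in $G/z$ is null exactly when the invariant set of those $(y,k)$ with $\mu^f_y(j_{y,k}^{-1}A)>0$ is null in $H/z$. This is (D2) for $f_z$, and (D1) for $f_z$ is inherited from $f$. The same criterion and (D1) for $g$ give (D1) for $gf$. Applying (D2) for $f$ and then for $g$ gives (D2) for $gf$.
\end{proof}

\subsection{The fibre product of measure groupoids}\label{sec:fp}
Given $f\colon X\to Z$ and $g\colon Y\to Z$, let $X\times_ZY$ be the groupoid of triples $(x,y,k)$ with $k\colon g(y)\to f(x)$; its arrows are compatible pairs of arrows. It has the product quasi-Haar system, and we give it the measure $\int\delta_x\otimes\mu^g_{f(x)}\,d\mu_X(x)$. The square \eqref{eq:square} is \emph{distinguished} if the induced functor $W\to X\times_ZY$ is an equivalence of measure groupoids.

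If $X$ and $Y$ are measure spaces, so is $X\times_ZY$. If $Z$ is one too, this is the fibre product used in \cite{HW}. For an atlas we have $G_0\times_GG_0=(G_1,\mu\lambda)$.

\begin{lemma}\label{lem:fp}
Both projections from $X\times_ZY$ are morphisms. Distinguished squares are closed under transposition and gluing, and include the identity squares. For a distinguished square, the functors
\[
e_x\colon W/x\to Y/f(x),\quad (w,h)\mapsto(\bar fw,f(h)\theta_w),\qquad\text{and}\qquad W/z\to X/z\times Y/z
\]
are equivalences of measure groupoids for almost all $x$ and $z$.
\end{lemma}

\begin{proof}
Equivalences transport disintegrations, so we may take $W=X\times_ZY$. Then $e_x$ has the Borel quasi-inverse $(y,k)\mapsto((x,y,k),\id_x)$. By the definition of the measure on $W$, this carries $(\mu^g_{f(x)})_x$ to a disintegration of $\bar g$.

The second functor is an isomorphism of Borel groupoids. By (D2) for $f$ and (D1) for $g$, an invariant set $A\subset W_0$ is null if and only if the following holds: for almost all $z$, almost all $(x,h)\in X/z$ and almost all $(y,k)\in Y/z$, we have $(x,y,h^{-1}k)\notin A$. Thus $(\mu^f_z\otimes\mu^g_z)_z$ is a disintegration of $W\to Z$. Proposition~\ref{prop:dis} now gives the last assertion.

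By Fubini's theorem this description of null sets is symmetric in $X$ and $Y$. So the transposed square is distinguished, and $\bar f$, like $\bar g$, is a morphism. The description of the disintegration of $\bar g$ shows that the Borel equivalence $X'\times_X(X\times_ZY)\to X'\times_ZY$ matches null sets. This gives horizontal gluing, and vertical gluing follows by transposition. Identity squares are distinguished by (D2).
\end{proof}

\section{Three-functor formalism for measure groupoids}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. Every structure map is given by a formula on the symbols $\xi\sqrt\sigma$, and the coherences are checked on these symbols.

\subsection{The three functors}
The tensor product is fibrewise, and $(f^\star N)_x=N_{f(x)}$. For $f\colon G\to H$ and $M\in\Rep(G)$ we set
\[
(f_\star M)_y=L^2(G/y,M).
\]
This is a Borel field by Lemma~\ref{lem:family}. An arrow $k\colon y\to y'$ acts through the isomorphism $G/y\to G/y'$, using (D1). These isomorphisms identify the two pullbacks of the family of fibres to $H_1$, so the action is Borel by Lemma~\ref{lem:family}. By Proposition~\ref{prop:dis}, the representation $f_\star M$ does not depend on the disintegration.

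A morphism $T$ acts by $\xi\sqrt\sigma\mapsto(T\xi)\sqrt\sigma$, which is well defined by (D2). All three functors are dagger functors. They are normal, because suprema of increasing sequences are computed fibrewise and are preserved by dominated convergence. A $2$-cell $\alpha\colon f\Rightarrow f'$ identifies the fibres of $f$ and $f'$ by $(x,h)\mapsto(x,h\alpha_x^{-1})$, and so gives a unitary $f_\star\cong f'_\star$.

For $N\in\Rep(H)$ and $v\in N_y$, the formula
\[
\hat v(x,h)=h^{-1}v
\]
defines an invariant section of $f^\star N$ over $G/y$. The fibres of an identity morphism are equivalent to a point. The unit isomorphism $N\cong\id_\star N$ is $v\mapsto\hat v\sqrt\delta$, where $\delta$ is any probability measure on the fibre.

\subsection{Composition of pushforwards}
An \emph{invariant family} for $f\colon G\to H$ is a Borel family $m=(m_y)$ of densities of bounded mass on the fibres, such that $km_y$ and $m_{y'}$ agree on invariant sets for every $k\colon y\to y'$. If $\rho$ is a density on $H$, then
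\[
\rho m=\int\pi_*m_y\,d\rho(y)
\]
is a density on $G$, by (D2). An invariant section $\xi$ of $M$ which is square-integrable for almost all $m_y$ gives an invariant section $\xi\sqrt m\colon y\mapsto\xi\sqrt{m_y}$ of $f_\star M$.

Apply Lemma~\ref{lem:descent} to the indicator function of $\{[m_y:\mu_y]>0\}$. This gives an invariant set $S(m)\subset G_0$ such that $m_y$ and $1_{\pi^{-1}S(m)}\mu_y$ have the same invariant null sets. Countable sums of invariant families, with suitable positive weights, are invariant families. So among the sets $S(m)$ there is a largest one modulo null sets, which we call $S_f$. We say that $f$ is \emph{finite} if $S_f$ is conull, that is, if some disintegration of $f$ is an invariant family.

\begin{proposition}\label{prop:J}
There is a unique isometry $J_f\colon L^2(H,f_\star M)\to L^2(G,M)$ such that
\begin{equation}\label{eq:J}
J_f\big((\xi\sqrt m)\sqrt\rho\,\big)=\xi\sqrt{\rho m}.
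\end{equation}
Every vector of its domain has the form $(\xi\sqrt m)\sqrt\rho$, and its range is $L^2(G,1_{S_f}M)$.
\end{proposition}

\begin{proof}
Let $\eta$ be an invariant section of $f_\star M$, and write $\eta(y)=\zeta\sqrt{\mu_y}$ using Lemma~\ref{lem:family}. Put
\[
m'_y=\frac{\|\zeta\|^2\mu_y}{1+\|\eta(y)\|^2},\qquad u=\zeta/\|\zeta\|,
\]
with $u=0$ where $\zeta=0$. Since $\eta$ is invariant, $m'$ is an invariant family and $u$ satisfies the hypothesis of Lemma~\ref{lem:descent}. Hence
\begin{equation}\label{eq:polar}
\eta\sqrt\rho=\big(\check u\sqrt{m'}\big)\sqrt{(1+\|\eta\|^2)\rho},
\end{equation}
so every vector has the stated form.

Fix $m$ with $S(m)=S_f$. For any invariant family $m'$ and almost all $y$, we have $m'_y\ll m_y$ on invariant sets. By Lemma~\ref{lem:descent}, the derivatives $[m'_y:m_y]$, taken to be $0$ off $S_f$, descend to an invariant function $\phi$ on $G_0$. Put $\psi=\phi\cdot([\rho:\mu_H]\circ f)$. Then
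\begin{equation}\label{eq:change}
(\xi\sqrt{m'})\sqrt\rho=(\psi^{1/2}\xi\sqrt m)\sqrt{\mu_H}\qquad\text{and}\qquad[\rho m':\mu_Hm]=\psi.
\end{equation}
So every vector is of the form $(\xi\sqrt m)\sqrt{\mu_H}$. This expression is linear in $\xi$ and has squared norm $\int\|\xi\|^2\,d(\mu_Hm)$. Sending it to $\xi\sqrt{\mu_Hm}$ therefore defines an isometry, which satisfies \eqref{eq:J} in general by \eqref{eq:change}. By (D2), the measures $\mu_Hm$ and $1_{S_f}\mu_G$ have the same invariant null sets. This identifies the range.
\end{proof}

Now let $G\xrightarrow{f}H\xrightarrow{g}K$. By Lemma~\ref{lem:trans}, the pullback of $f_\star M$ to $H/z$ is $(f_z)_\star M$. We define the compositor $c_{g,f}$ on the fibre over $z$ to be
\[
J_{f_z}\colon L^2(H/z,f_\star M)\longrightarrow L^2(G/z,M).
\]

\begin{proposition}\label{prop:c}
The maps $c_{g,f}\colon g_\star f_\star\to(gf)_\star$ are natural isometries. They are associative, unital and compatible with $2$-cells. There is an invariant set $S_{g,f}\subset G_0$ such that $c_{g,f}$ has range $(gf)_\star(1_{S_{g,f}}M)$ for all $M$. The transformation $c_{g,f}$ is unitary if and only if almost every $f_z$ is finite.
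\end{proposition}

\begin{proof}
Formula \eqref{eq:J} is natural in $M$ and is preserved by isomorphisms of the data. So $c_{g,f}$ is natural, $K$-equivariant and compatible with $2$-cells.

We check that it is Borel. By Lemma~\ref{lem:family}, a Borel section of $g_\star f_\star M$ has the form $z\mapsto\eta\sqrt{\mu^g_z}$, with $\eta$ a section over $\bigsqcup_zH/z$. By the same lemma, $\eta(y,k)=\zeta\sqrt{\mu^f_y}$ with $\zeta$ jointly Borel. By \eqref{eq:polar} and \eqref{eq:J}, the image of this section is
\[
z\longmapsto\check u\,\Big(\int(j_{y,k})_*\big(\|\zeta\|^2\mu^f_y\big)\,d\mu^g_z(y,k)\Big)^{1/2}.
\]
Here $\check u$ is jointly Borel, because the formula of Lemma~\ref{lem:descent} can be applied for all $z$ with one quasi-Haar system of $H$. So the image is a Borel section.

Unitality is the case of \eqref{eq:J} in which $m$ or $\rho$ consists of probability measures on groupoids equivalent to a point. For associativity, pass to the fibres over an object of the last groupoid. The claim becomes
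\begin{equation}\label{eq:assoc}
J_{gf}\circ L^2(K,c_{g,f})=J_f\circ J_g\qquad\text{on }L^2(K,g_\star f_\star M).
\end{equation}
By the proof of Proposition~\ref{prop:J}, applied twice, every vector is $((\xi\sqrt m)\sqrt n)\sqrt\rho$, with invariant families $m$ for $f$ and $n$ for $g$. The measures $(nm)_z=\int(j_{y,k})_*m_y\,dn_z(y,k)$ form an invariant family for $gf$. The two sides of \eqref{eq:assoc} give $\xi\sqrt{\rho(nm)}$ and $\xi\sqrt{(\rho n)m}$, which are equal.

The range projection of $J_{f_z}$ is multiplication by $1_{S_{f_z}}$. Take $M=\I$ and apply this Borel field of projections to $\sqrt{\mu^{gf}_z}$. Lemma~\ref{lem:family} shows that the functions $1_{S_{f_z}}$ have a jointly Borel representative. An arrow $z\to z'$ carries $S_{f_z}$ to $S_{f_{z'}}$ modulo null sets. So Lemma~\ref{lem:descent}, applied to $gf$, gives an invariant set $S_{g,f}$ with $S_{f_z}=\pi^{-1}S_{g,f}$ modulo null sets. The last two assertions follow.
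\end{proof}

\subsection{Projection and base change}
The projection map is defined on the fibre over $y$ by
\begin{equation}\label{eq:proj}
L^2(G/y,M)\otimes N_y\to L^2(G/y,M\otimes f^\star N),\qquad \xi\sqrt\sigma\otimes v\mapsto(\xi\otimes\hat v)\sqrt\sigma.
\end{equation}
An orthonormal basis $(v_i)$ of $N_y$ gives an invariant orthonormal frame $(\hat v_i)$ of $f^\star N$ over $G/y$. Expanding in this frame shows that \eqref{eq:proj} is unitary.

For a distinguished square \eqref{eq:square}, base change is defined on the fibre over $x$ by the unitary \eqref{eq:equiv} attached to the equivalence of Lemma~\ref{lem:fp}:
\begin{equation}\label{eq:bc}
e_x^\star\colon L^2(Y/f(x),M)\to L^2(W/x,\bar f^\star M).
\end{equation}
Both maps are Borel by Lemma~\ref{lem:family}. The formulas show that they are equivariant, natural in the representations, and natural for $2$-cells.

\subsection{Coherences}\label{sec:coh}

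\subsubsection*{Projection}
In 1), both routes send $\hat u\sqrt\delta\otimes v$ to $(\hat u\otimes\hat v)\sqrt\delta$. Conditions 3) and 4) follow from $\hat1=1$ and $\widehat{v\otimes w}=\hat v\otimes\hat w$. For 2), note that $g(h)^{-1}k^{-1}v=(kg(h))^{-1}v$. So forming $\hat v$ for $g$ and then for $f$ gives the section $\hat v$ for $gf$. Both routes are therefore
\[
\big((\xi\sqrt m)\sqrt\rho\big)\otimes v\longmapsto(\xi\otimes\hat v)\sqrt{\rho m}.
\]

\subsubsection*{Base change}
If $g=\bar g=\id$, then $e_x^\star(\hat v\sqrt\delta)=\hat v\sqrt{e_x^\star\delta}$. If $f=\bar f=\id$, then $e_x=\id$. This gives 5) and 6). The functor $e$ of a horizontally glued square is the composite of the functors $e$ of its two halves, which gives 7).

For 8), let the glued square have columns $W_2\to W_1\to X$ and $Y_2\to Y_1\to Z$. For almost all $x$, the equivalences $e_i\colon W_i/x\to Y_i/f(x)$ identify the morphism $W_2/x\to W_1/x$ with $Y_2/f(x)\to Y_1/f(x)$, up to the $2$-cell of the upper square. On the fibres of these morphisms they induce the equivalences $e$ of the upper square. Hence $(e_1^\star\rho)(e^\star m)$ and $e_2^\star(\rho m)$ agree on invariant sets, and both routes are
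\[
(\xi\sqrt m)\sqrt\rho\longmapsto(e_2^\star\xi)\sqrt{e_2^\star(\rho m)}.
\]

\subsubsection*{Projection and base change together}
For $v\in N_{f(x)}=(f^\star N)_x$, the functor $e_x$ pulls the section $\hat v$ formed for $g$ back to the section $\hat v$ formed for $\bar g$, once coefficients are identified by $\theta$. So both routes in 9) send $\xi\sqrt\sigma\otimes v$ to $(e_x^\star\xi\otimes\hat v)\sqrt{e_x^\star\sigma}$.

For 10), identify $W/z$ with $X/z\times Y/z$ by Lemma~\ref{lem:fp}. Then $\bar g_z$ and $\bar f_z$ are the two projections. Start with $\xi\sqrt\sigma\otimes v$, where $v=\eta\sqrt\tau$. Projection for $f$ gives $(\xi\otimes\hat v)\sqrt\sigma$. Base change turns $\hat v$ into $\eta\sqrt m$, where $m$ is the constant invariant family $\tau$ for the first projection. Projection for $\bar g$ and the compositor then give
\begin{equation}\label{eq:kunneth}
\xi\sqrt\sigma\otimes\eta\sqrt\tau\longmapsto(\xi\boxtimes\eta)\sqrt{\sigma\otimes\tau},
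\end{equation}
where $\boxtimes$ denotes the tensor product of the pullbacks. This expression is symmetric in the two factors, so the other route gives the same map.

\subsubsection*{Comparison with measure spaces}
On a measure space $X$, the functor $M\mapsto L^2(X,M)$ identifies bundles with $L^\infty(X)$-modules, compatibly with pullback and tensor product \cite[\S1.3]{HW}. Every map of measure spaces is finite, so $J_f$ identifies $f_\star$ with restriction of scalars. By \eqref{eq:assoc}, the compositors become identities, as in \cite{HW}.

By \cite[Lem.~3.1]{HW}, a natural transformation between normal functors on these categories is determined by its value on $\I$. For projection, this value is fixed by condition 3). For base change, let $\phi$ and $\psi$ be invariant families for $f$ and $g$, that is, conditional expectations. Then \eqref{eq:bc} followed by $J_{\bar g}$ sends $(f^\star\sqrt\psi)\sqrt{\mu\phi}$ to $\sqrt{\mu(\phi\otimes\psi)}$. This is the map of \cite[Prop.~3.7]{HW}. So the two formalisms agree.

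\subsection{Proper morphisms}\label{sec:proper}

\begin{definition}
A measure groupoid $H$ is \emph{proper} if, on an invariant conull set, there is a Borel family of probability measures $\lambda^y$ on $H^y$ with $h\lambda^{sh}=\lambda^{th}$ for all arrows $h$. A morphism is \emph{proper} if almost all its fibres are proper.
\end{definition}

Fibres inherit such a system from the source. So every morphism out of a proper groupoid, and in particular out of a measure space, is proper. Equivalences are proper: their fibres are equivalent to a point, and one takes the Dirac masses at the arrows out of a fixed object. Proper morphisms are stable under base change, by Lemma~\ref{lem:fp}.

\begin{proposition}\label{prop:proper}
Every morphism into a proper groupoid is finite. For $g\colon H\to K$ the following are equivalent:
\begin{enumerate}
\item[(i)] $g$ is proper;
\item[(ii)] $c_{g,f}$ is unitary for every $f\colon G\to H$;
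\item[(iii)] $c_{g,a}$ is unitary for one atlas $a$ of $H$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\lambda$ be an invariant probability system on $H$, and let $(\mu_y)$ be a disintegration of a morphism into $H$. Then $m_y=\int k\mu_{sk}\,d\lambda^y(k)$ is an invariant family. By (D1) it has the same invariant null sets as $\mu_y$, so the morphism is finite. Applied to the morphisms $f_z$, this gives (i)$\Rightarrow$(ii) by Proposition~\ref{prop:c}. The implication (ii)$\Rightarrow$(iii) is trivial.

Assume (iii). Then almost every $a_z\colon H_0/z\to H/z$ is finite. Its fibre over $(y,k)$ is the measure space of arrows of $H/z$ with target $(y,k)$, with the non-zero measure $\lambda^y$. Normalising an invariant disintegration gives an invariant probability system on $H/z$.
\end{proof}

Proper morphisms are closed under composition. Indeed, if $g$ and $g'$ are proper, then three of the four maps in
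\[
c_{g'g,f}\circ(c_{g',g}f_\star)=c_{g',gf}\circ(g'_\star c_{g,f})
\]
are unitary, and hence so is $c_{g'g,f}$. We also record that, for an atlas $K_0\to K$,
\begin{equation}\label{eq:crit}
g\colon H\to K\text{ is proper}\iff K_0\times_KH\text{ is a proper groupoid}.
\end{equation}
For $\Rightarrow$, compose the proper morphisms $K_0\times_KH\to K_0\to *$. For $\Leftarrow$, restrict an invariant system on $K_0\times_KH=\bigsqcup_zH/z$ to the fibres.

\begin{remark}\label{rem:finite}
By Lemmas~\ref{lem:trans} and~\ref{lem:fp}, finite morphisms are closed under composition and base change, and $c_{g,f}$ is unitary whenever $f$ is finite. So the finite morphisms are the exceptional class of a second three-functor formalism. It is not an extension in the sense of Definition~\ref{def:ext}, as only proper groupoids have finite atlases.
\end{remark}

\subsection{Duality and unitarity}
The dual of $M$ is the conjugate representation $\overline M$, and the dual of a morphism is its transpose. Conjugation commutes with $f^\star$ and $\otimes$. It commutes with $f_\star$ through $\overline{\xi\sqrt\sigma}\mapsto\bar\xi\sqrt\sigma$. These identifications are involutive and monoidal. They respect \eqref{eq:J}, \eqref{eq:proj} and \eqref{eq:bc}, since conjugation acts on the sections and leaves the densities alone. So the formalism is bi-involutive. This proves Theorem~\ref{thm:main} apart from (c).

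\begin{lemma}\label{lem:inner}
If $G$ is proper, then $\langle M,N\rangle\cong L^2(G,\overline M\otimes N)$, unitarily and naturally in $M$ and $N$.
\end{lemma}

\begin{proof}
For $P\in\Rep(G)$, the formula $\tau(T)=\int\operatorname{Tr}(T_x)\,d\mu_G(x)$ defines a faithful normal trace on $\End(P)$. Let $\lambda$ be an invariant probability system, and let $(\xi_n)$ be sections of norm at most $1$ which are total in every fibre. The operators
\[
T_x=\sum_n2^{-n}\int|\gamma\xi_n(s\gamma)\rangle\langle\gamma\xi_n(s\gamma)|\,d\lambda^x(\gamma)
\]
form an injective positive element of $\End(P)$ of finite trace. So $\tau$ is semifinite.

The standard form of $\End(P)$ is therefore canonically $L^2(\End(P),\tau)$, compatibly with corners \cite{Haa}. This is the space of square-integrable equivariant fields of Hilbert--Schmidt operators: the bounded ones are dense, as one sees by truncating the invariant function $\|T_x\|$. Take $P=M\oplus N$ and pass to a corner. Morphisms act by composition on both sides, which gives naturality.
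\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Proper groupoids are closed under fibre products, since the product of two invariant systems is invariant. All morphisms between them are proper. For such a morphism $f\colon G\to H$, Lemma~\ref{lem:inner}, projection and the unitary $J_f$ give
\[
\langle f_\star M,N\rangle\cong L^2\big(H,f_\star(\overline M\otimes f^\star N)\big)\cong L^2(G,\overline M\otimes f^\star N)\cong\langle M,f^\star N\rangle.
\]
The same lemma gives $\langle M\otimes P,N\rangle\cong\langle M,N\otimes\overline P\rangle$.
\end{proof}

\section{Other extensions}\label{sec:opt}

\subsection{Properness is necessary}
Fix an extension $(\D,f^*,f_!,\otimes)$. We first compare it with the formalism of Section~\ref{sec:main}.

\begin{lemma}\label{lem:compare}
For morphisms $b\colon T\to G$ and $y\colon S\to G$ out of measure spaces, there is a natural unitary $\beta_{y,b}\colon y^*b_!\cong y^\star b_\star$. These unitaries are compatible with $2$-cells in $y$ and in $b$, and with the compositors for maps of measure spaces $S'\to S$ and $T'\to T$.
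\end{lemma}

\begin{proof}
The fibre product $S\times_GT$ is a measure space. So base change in the two formalisms identifies both functors with $\bar b_\star\bar y^\star$, and this defines $\beta_{y,b}$. Conditions 7) and 8) give compatibility with compositors, because the squares glued on consist of measure spaces.

Two distinguished squares for $(y,b)$ with measure spaces in the upper left corner differ by gluing on a square of measure spaces with bottom edge $\id_S$. By 7), they define the same $\beta_{y,b}$. Given $2$-cells $y\Rightarrow y'$ and $b\Rightarrow b'$, we may therefore use the same corner and the same projections for $(y,b)$ and $(y',b')$. Compatibility with these $2$-cells is then the naturality of base change.
\end{proof}

Let $G$ be a measure groupoid. A countable union of invariant sets carrying invariant probability systems carries one too. So there is a largest such set modulo null sets. Let $U$ be its complement; then $G$ is proper if and only if $U$ is null. Fix a presentation $(\mu,\lambda)$ with atlas $a$. Regard $s,t$ as maps of measure spaces $(G_1,\mu\lambda)\to(G_0,\mu)$, and let $\theta\colon as\Rightarrow at$ be the tautological $2$-cell.

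\begin{proof}[Proof of Theorem~\ref{thm:opt}(a)]
If $g\colon H\to K$ is exceptional, so is $K_0\times_KH\to K_0\to *$. By \eqref{eq:crit}, it suffices to show that $G$ is proper whenever $p\colon G\to *$ is exceptional. We do this by computing one operator, the random walk defined by $\lambda$, in two ways.

The sections $\sqrt{\lambda_x}$ and $\sqrt{\lambda^x}$ define isometries $v_s\colon\I\to s_!\I$ and $v_t\colon\I\to t_!\I$ over $G_0$. Let $A$ be the composite
\[
a_!\I\xrightarrow{a_!v_s}a_!s_!\I\cong(as)_!\I\xrightarrow{\theta_!}(at)_!\I\cong a_!t_!\I\xrightarrow{a_!v_t^\dagger}a_!\I,
\]
and let $E\in\End(a_!\I)$ be the kernel projection of $1-A$. Normal dagger functors preserve kernel projections.

First apply $p_!$. The $2$-cell $p\theta$ is the identity, so $p_!A$ is computed in the formalism of measure spaces. It is the operator $V_t^\dagger V_s$ on $L^2(G_0,\mu)$, where $V_s\phi=\phi\circ s$ and $V_t\phi=\phi\circ t$ lie in $L^2(G_1,\mu\lambda)$. Since $U$ is invariant, $p_!A$ fixes $1_U$. Thus
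\begin{equation}\label{eq:fixed}
(p_!E)\,1_U=1_U.
\end{equation}

Next apply $a^*$. By Lemma~\ref{lem:compare}, we may compute $a^*A$ in the formalism of Section~\ref{sec:main}. Over $x$, the fibres of $as$ and $at$ are both identified with $G^x\times G^x$. Let $k(\gamma,\cdot)>0$ be the derivative of $\gamma\lambda^{s\gamma}$ with respect to $\lambda^x$. Then $(a^*A)_x=V_1^\dagger V_2$ for the isometries $V_1,V_2\colon L^2(\lambda^x)\to L^2(\lambda^x\otimes\lambda^x)$ given by
\[
(V_1\phi)(\gamma,\gamma')=\phi(\gamma)\,k(\gamma,\gamma')^{1/2},\qquad (V_2\phi)(\gamma,\gamma')=\phi(\gamma')\,k(\gamma',\gamma)^{1/2}.
\]
A vector $\phi$ is fixed if and only if $V_1\phi=V_2\phi$. As $k>0$, a non-zero solution vanishes almost nowhere, and the ratio of two non-zero solutions is constant. So the fixed space has dimension at most one. Where it is non-zero, any unit vector $\phi$ in it gives the same probability measure $m^x=|\phi|^2\lambda^x$.

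The fixed spaces form a Borel field. It is preserved by left translation, because the Markov kernel $\gamma\mapsto\gamma\lambda^{s\gamma}$ commutes with left translation. So $(m^x)$ is an invariant probability system on the invariant set where the fixed space is non-zero. That set meets $U$ in a null set.

The operator $a^*a_!(1_U)$ is multiplication by $1_U(x)$ on the fibre over $x$. Hence $a^*(E\circ a_!(1_U))=0$, and faithfulness gives $E\circ a_!(1_U)=0$. Applying $p_!$ and evaluating on the constant function $1$, we get $1_U=0$ from \eqref{eq:fixed}. So $G$ is proper.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}(b)]
We use only that $a_!$ is adjoint to $a^*$. Suppose that $U$ is not null, and let $N=1_U\I\in\D_{G_0}$. Then $\langle a_!N,\I\rangle\cong\langle N,\I\rangle\neq0$, so there is a non-zero morphism $\psi\colon a_!N\to\I$. It induces a non-zero map $\langle a_!N,a_!N\rangle\to\langle a_!N,\I\rangle$, because $\End(a_!N)$ acts faithfully on its standard form. Under the adjunction, this is the map $\langle N,a^*a_!N\rangle\to\langle N,\I\rangle$ induced by $a^*\psi$. Thus $a^*\psi\ne0$.

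By Lemma~\ref{lem:compare}, the morphism $a^*\psi^\dagger$ is a non-zero section $\xi$ of the bundle underlying $a_\star N$. The fibre of this bundle is $L^2(G^x)$ for $x\in U$, and zero otherwise. The monoidal isomorphism $\theta^*\colon s^*a^*\cong t^*a^*$ is natural with respect to $\psi^\dagger$, and by Lemma~\ref{lem:compare} it acts on $a_!N$ by left translation. So $\gamma\xi(s\gamma)=\xi(t\gamma)$ almost everywhere, and by Lemma~\ref{lem:strict} we may take $\xi$ invariant. Write $\xi(x)=\phi\sqrt{\lambda^x}$. The normalisations of $|\phi|^2\lambda^x$ form an invariant probability system on a non-null invariant subset of $U$. This contradicts the choice of $U$.
\end{proof}

\subsection{Uniqueness of the pushforward}
We use the following form of descent. Let $M,N\in\Rep(H)$. Suppose we have unitaries $y^\star M\cong y^\star N$ for all morphisms $y\colon S\to H$ out of measure spaces, compatible with $2$-cells and with maps $S'\to S$. Then they come from a unique unitary $M\cong N$. Indeed, the unitary attached to an atlas is almost everywhere equivariant, by compatibility with $\theta$, so Lemma~\ref{lem:strict} applies. Agreement for a general $y$ can be checked after the faithful pullback along $S\times_HH_0\to S$.

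\begin{proof}[Proof of Theorem~\ref{thm:opt}(c)]
We construct $\kappa_f\colon f_!\cong f_\star$ in three steps. Each step is forced by the required compatibilities, which proves uniqueness.

\emph{Step 1: the source is a measure space.} For $b\colon T\to G$, the unitaries $\beta_{y,b}$ descend to $\kappa_b$. By Lemma~\ref{lem:compare}, it respects $2$-cells and the compositors for maps $T'\to T$. It also respects projection, and base change for squares whose top edge is a map of measure spaces. To see this, pull back to an atlas; conditions 9) and 7) then reduce the claims to structure maps of measure spaces, on which the two formalisms agree.

\emph{Step 2: the target is a measure space.} Let $g\colon G\to Z$ be exceptional. Then $G\to *$ is exceptional, so $G$ is proper by part (a). Hence $R=a_\star\I$ has an invariant unit section, which is an isometry $\epsilon\colon\I\to R$. Every $M\in\Rep(G)$ is thus a retract of $R\otimes M\cong a_\star a^\star M$. On objects $b_\star V$, with $b\colon T\to G$ as in Step 1, define $\kappa_g$ to be
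\[
g_!b_\star V\cong g_!b_!V\cong(gb)_!V=(gb)_\star V\cong g_\star b_\star V.
\]
By Step 1 and associativity, this is natural for three kinds of morphisms: those in the image of some $b_\star$, compositors for maps $T'\to T$, and the maps induced by $2$-cells.

Every morphism $\phi\colon b_\star V\to b'_\star V'$ is a composite of these and their inverses. To see this, write $\phi=(\epsilon^\dagger\otimes1)(1_R\otimes\phi)(\epsilon\otimes1)$. Projection for $b$, $a$ and $b'$ puts the three factors in the images of $b_\star$, $a_\star$ and $b'_\star$. By 10), the transition
\[
b_\star(b^\star R\otimes V)\cong R\otimes b_\star V\cong a_\star a^\star b_\star V
\]
is a composite of the allowed maps, and likewise for $b'$.

So $\kappa_g$ is natural for all morphisms, and extends uniquely to retracts. It respects projection, and base change for squares whose bottom edge is a map of measure spaces. It suffices to check this on objects $b_\star V$, where it follows from Step 1 and conditions 2) and 8).

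\emph{Step 3: the general case.} Let $f\colon G\to H$ be exceptional, and let $y\colon S\to H$ be a morphism out of a measure space. Step 2 gives
\[
y^\star f_!\cong\bar f_!\bar y^\star\cong\bar f_\star\bar y^\star\cong y^\star f_\star.
\]
The arguments of Lemma~\ref{lem:compare} and Step 1 apply, with Step 2 in place of the agreement of the formalisms on measure spaces. They show that these unitaries descend to $\kappa_f$, and that $\kappa_f$ respects $2$-cells, base change and projection. It respects the unit by 5), and it extends the unitaries of Steps 1 and 2.

It remains to treat the compositor of a pair $(g,f)$. By 8), we may assume that the target of $g$ is a measure space. Then the source of $f$ is proper, so we may check on objects $b_\star V$. Associativity reduces the claim to the pairs $(g,fb)$, $(gf,b)$ and $(f,b)$. For the first two it holds by the definition in Step 2. For the third, condition 8) lets us assume that the target of $f$ is a measure space, and the same definition applies.
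\end{proof}

\subsection{Making every morphism exceptional}
We adjoin the missing pushforwards freely. This is a form of left Kan extension, a device familiar from the theory of six-functor formalisms \cite{HM}.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
\emph{Step 1: a formalism with values in ordinary categories.} Let $\cP(H)$ have as objects the pairs $(f\colon G\to H,\,M\in\Rep(G))$. A morphism $(f,M)\to(f',M')$ is a triple $(q,\alpha,\phi)$, with $q\colon G\to G'$ finite, $\alpha\colon f'q\Rightarrow f$ and $\phi\colon q_\star M\to M'$. Triples related by a $2$-cell $q\Rightarrow q_1$ are identified. Composition uses the inverses of the compositors, which exist by Remark~\ref{rem:finite}. On objects, put
\begin{gather*}
g_!(f,M)=(gf,M),\qquad g^*(f,M)=(\bar f,\bar g^\star M),\\
(f_1,M_1)\otimes(f_2,M_2)=(G_1\times_HG_2\to H,\ M_1\boxtimes M_2),
\end{gather*}
with unit $(\id,\I)$.

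On morphisms, $g_!$ keeps $q$ and $\phi$. The functor $g^*$ takes the base change of $q$ and transports $\phi$ by \eqref{eq:bc}; this is functorial by 5) and 8). For the tensor product, $q=q_1\times_Hq_2$ is a composite of base changes of $q_1$ and $q_2$. So it is finite, and by Lemmas~\ref{lem:trans} and~\ref{lem:fp} its fibres are the products $G_1/y_1\times G_2/y_2$. Formula \eqref{eq:kunneth} gives a map
\[
q_{1\star}M_1\boxtimes q_{2\star}M_2\to q_\star(M_1\boxtimes M_2).
\]
It is unitary, being fibrewise a projection isomorphism followed by $J$ for the projection of a product onto a factor, which is finite. We use it to transport $\phi_1\boxtimes\phi_2$. This is functorial because $(\rho_1m_1)\otimes(\rho_2m_2)=(\rho_1\otimes\rho_2)(m_1\otimes m_2)$.

Any composite of the three functors, evaluated on objects $(f_i,M_i)$, is an iterated fibre product in which each $G_i$ occurs once. It carries the tensor product of the pullbacks of the $M_i$. Evaluated on morphisms, it gives the induced map of fibre products, whose fibres are $\prod_iG_i/y_i$, together with the iterate of \eqref{eq:kunneth}.

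Define all structure isomorphisms by the canonical equivalences between iterated fibre products. These match null sets by Lemma~\ref{lem:fp}, and an equivalence $q$ is finite and satisfies $q_\star q^\star\cong\id$. They commute with the projections to the $G_i$, so they induce the identity on $\prod_iG_i/y_i$. Hence the structure isomorphisms are natural. In any coherence diagram, the two routes are equivalences compatible with all projections and all the defining $2$-cells. By the universal property of fibre products of Borel groupoids, they are related by a $2$-cell compatible with the projections. So they define the same morphism. Thus $\cP$ satisfies the axioms of a three-functor formalism, with all morphisms exceptional.

\emph{Step 2: completion.} Call a functor from $\cP(H)$ to a $\mathrm W^*$-category \emph{admissible} if it restricts to a normal dagger functor on each copy of $\Rep(G)$, and sends each morphism $(q,\alpha,\id)$ to a unitary. Every morphism of $\cP(H)$ is a composite of these two kinds of generators.

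The category $\cP(H)$ is essentially small, and every admissible functor to Hilbert spaces is a direct sum of cyclic ones. Take the direct sum of a set of representatives of the cyclic ones. Let $\widehat\D_H$ be the $\mathrm W^*$-category generated by its image, with the same objects as $\cP(H)$. Then every admissible functor extends uniquely to a normal dagger functor on $\widehat\D_H$.

The functors $g_!$, $g^*$ and tensoring with a fixed object, followed by the map to $\widehat\D$, are admissible. So they extend. The structure isomorphisms become unitary. The adjoint of a generator is a generator or the inverse of one. Hence naturality of the structure isomorphisms, and the identity $(T\otimes1)(1\otimes T')=(1\otimes T')(T\otimes1)$, pass from generators to the dagger category they generate. By normality they pass to $\widehat\D_H$, one variable at a time. The coherences already hold in $\cP$. Conjugation $(f,M)\mapsto(f,\overline M)$ commutes with all of this structure and extends antilinearly. Composing it with the dagger gives the duality.

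\emph{Step 3: proper groupoids.} The functor $(f,M)\mapsto f_\star M$ is admissible by Remark~\ref{rem:finite}. It is left inverse to $\iota\colon M\mapsto(\id,M)$. If $H$ is proper, every $f\colon G\to H$ is finite, and
\[
(f,\id,\id)\colon(f,M)\to(\id,f_\star M)
\]
is a natural unitary. So $\iota\colon\Rep(H)\to\widehat\D_H$ is an equivalence. It commutes with pullback and tensor product, and the displayed unitary makes it commute with pushforward. It respects compositors and base change by the definitions of composition and of $g^*$ in $\cP$. It respects projection because \eqref{eq:kunneth} with $q_2=\id$ is \eqref{eq:proj}.
\end{proof}

\section{An application: square-integrable representations}\label{sec:app}

Let $a$ be an atlas of $G$. The \emph{regular representation} is $R_G=a_\star\I$. The projection formula for $a$ reads
\[
R_G\otimes M\cong a_\star a^\star M.
\]
So $R_G\otimes M$ depends only on the bundle underlying $M$. This is Fell absorption \cite[Thm.~5.3]{HW}, in a form that is natural in $M$ and needs no trivialisation of that bundle.

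Call a representation \emph{square-integrable} if it embeds in $\ell^2\otimes R_G$. If $b\colon T\to G$ is a morphism out of a measure space, then every $b_\star V$ is square-integrable. Indeed, $b^\star R_G$ has a unit section, so $b_\star V$ embeds in
\[
b_\star(V\otimes b^\star R_G)\cong b_\star V\otimes R_G\cong a_\star a^\star b_\star V\subset\ell^2\otimes R_G.
\]
Conversely, $\ell^2\otimes R_G=a_\star\ell^2$ is of this form. In the next statement, the implication (i)$\Rightarrow$(ii) is, in his setting, essentially due to Connes \cite{Co}.

\begin{theorem}
For a morphism $f\colon G\to H$ the following are equivalent:
\begin{enumerate}
\item[(i)] $f$ is proper;
\item[(ii)] $f^\star$ preserves square-integrable representations;
\item[(iii)] $f^\star R_H$ is square-integrable.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $a$ be an atlas of $H$. Let $W=H_0\times_HG$, with projections $\bar f\colon W\to H_0$ and $\bar a\colon W\to G$. The morphism $\bar a$ is proper, being a base change of $a$.

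(i)$\Rightarrow$(iii). By \eqref{eq:crit}, $W$ is proper. So $\I$ embeds in $w_\star\I$ for an atlas $w$ of $W$. Base change and Theorem~\ref{thm:main}(b) give
\[
f^\star R_H\cong\bar a_\star\I\subset\bar a_\star w_\star\I\cong(\bar aw)_\star\I,
\]
and the last representation is square-integrable. The equivalence of (ii) and (iii) follows from the definition.

(iii)$\Rightarrow$(i). Apply (i)$\Rightarrow$(ii) to $\bar a$. It shows that $\bar a^\star f^\star R_H\cong\bar f^\star a^\star R_H$ is square-integrable. This representation contains $\I$, since the bundle $a^\star R_H$ has a unit section. So $\ell^2\otimes R_W$ has an invariant unit section $x\mapsto\zeta\sqrt{\lambda^x}$. The measures $\|\zeta\|^2\lambda^x$ form an invariant probability system on $W$, and $f$ is proper by \eqref{eq:crit}.
\end{proof}

\end{document}
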